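\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\tl}{\trianglelefteq_{l}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\title{Algebras of Reduced $E$-Fountain Semigroups and the Sandwich Matrix of Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a reduced $E$-Fountain semigroup and let $\Bbbk$ be a commutative unital ring. Stein defined a map $\varphi$ from $\Bbbk S$ to a contracted category algebra $A$ and gave a sufficient condition for it to be an isomorphism. We give a necessary and sufficient one. We attach to $S$ an $E\times E$ matrix $Q$ over $A$ and prove that $\varphi$ is an isomorphism of algebras if and only if the generalized right ample identity holds and both $Q$ and its local submatrices $Q_e$ are invertible. For finite $S$ it is enough to check $Q$. We also determine, for an arbitrary reduced $E$-Fountain semigroup, when a unitriangular change of basis turns $\Bbbk S$ into a sandwich algebra over $A$. This solves Stein's problem of unifying his theorem with a theorem of Wang on $P$-Ehresmann semigroups.
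\end{abstract}

\section{Introduction}

Many semigroup algebras become category algebras after a change of basis. Solomon \cite{Solomon} showed this for finite semilattices, Steinberg \cite{Steinberg2006} for finite inverse semigroups, Guo and Chen \cite{GuoChen} for finite ample semigroups, Stein \cite{Stein2017} for a class of right restriction $E$-Ehresmann semigroups, and Margolis and Steinberg \cite{MS} for the Catalan monoid. In \cite{SteinI}, Stein placed these results in the setting of reduced $E$-Fountain semigroups with the congruence condition. He wrote $c\tl a$ for $c\in aE$ and considered the map $\varphi(a)=\sum_{c\tl a}C(c)$ from $\Bbbk S$ to the algebra of the associated category. He proved that $\varphi$ is multiplicative exactly when the generalized right ample identity holds, and that it is bijective if $\tl$ is contained in a principally finite partial order. The identity was studied further in \cite{SteinII}. The strongest version of the theorem that we know is \cite[Theorem 3.12]{SteinIII}. There the congruence condition is removed by passing to a contracted category algebra $A$, so that results of Guo and Guo \cite{GuoGuo} and Steinberg \cite{Steinberg2022} are covered too. The hypothesis on $\tl$ remains, and it is not a necessary condition. In another direction, Wang \cite[Theorem 4.4]{Wang} treated right $P$-restriction locally Ehresmann $P$-Ehresmann semigroups. For these $\tl$ may have cycles, and $\Bbbk S$ is isomorphic to the algebra of a partial semigroup which need not be a category. The problem of finding a common generalization of the theorems of Stein and Wang is posed in \cite[Section 5]{SteinI}.

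In this paper we replace the hypothesis on $\tl$ by an exact condition and solve this problem. Our model is the classical work of Munn \cite{Munn}, in which the algebra of a Rees matrix semigroup is a matrix algebra with product twisted by the sandwich matrix. We attach a sandwich matrix $Q$ to every reduced $E$-Fountain semigroup. Its $(e,f)$ entry is $C(ef)$ if this is a morphism from $f$ to $e$, and $0$ otherwise. We write $Q_e$ for the submatrix indexed by $\{g\in E\mid g\leq e\}$ and $A^Q$ for the module $A$ with the product $x\circ y=xQy$. These notions are introduced in Sections \ref{sec:prelim} and \ref{sec:matrix}. Section \ref{sec:algebras} contains the two main results. Theorem \ref{thm:sandwich} says that there is a unitriangular isomorphism $\theta:\Bbbk S\to A^Q$ if and only if the generalized right ample identity holds and every $Q_e$ is a finite invertible matrix. It makes no further assumption on $S$, and it shows that nothing is gained by using another matrix in place of $Q$. Theorem \ref{thm:category} says that $\varphi$, whenever it is defined, is an isomorphism of algebras if and only if in addition $Q$ is invertible. The two are linked by the factorization $\varphi(a)=\theta(a)Q$. In Section \ref{sec:finite} we show that for finite semigroups the invertibility of $Q$ implies that of every $Q_e$, and that it can be tested on the regular $\Rc$-classes. In Section \ref{sec:wang} we recover Wang's theorem. In Section \ref{sec:examples} we disprove two natural strengthenings of Theorem \ref{thm:category}. The condition on the $Q_e$ cannot be omitted for infinite semigroups, and $\Bbbk S$ can be isomorphic to $A$ although $\varphi$ is not an isomorphism. We do not characterize the existence of an arbitrary isomorphism $\Bbbk S\simeq A$.

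\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is a non-zero commutative unital ring. Algebras need not have a unit. A relation $R$ is \emph{principally finite} if $\{x\mid x\,R\,y\}$ is finite for every $y$. We refer to \cite[Chapter 1]{Steinberg2016} for Green's relations.

Let $S$ be a semigroup and let $E\subseteq S$ be a set of idempotents such that $ef=e\iff fe=e$ for all $e,f\in E$. We call the elements of $E$ \emph{projections} and order them by $e\leq f\iff ef=e$. The semigroup is \emph{reduced $E$-Fountain} if every $a\in S$ has a least right identity $a^{\ast}$ and a least left identity $a^{+}$ in $E$ (see \cite{Lawson,Stokes}). From now on $S$ always denotes such a semigroup. For $a,b\in S$ and $e\in E$ we have $e^{\ast}=e^{+}=e$ and
\[
ae=a\iff a^{\ast}\leq e,\qquad ea=a\iff a^{+}\leq e,\qquad (ba)^{\ast}\leq a^{\ast},\qquad (ba)^{+}\leq b^{+}.
\]
We use these facts without comment. The \emph{congruence condition} consists of the identities $(ba)^{\ast}=(b^{\ast}a)^{\ast}$ and $(ba)^{+}=(ba^{+})^{+}$. We assume it only where we say so.

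Write $c\tl a$ if $c=af$ for some $f\in E$. In this case $c^{\ast}\leq f$, so $c=afc^{\ast}=ac^{\ast}$. Write $c\leq_l a$ if $c\tl a$ and $c^{\ast}\leq a^{\ast}$. The relation $\leq_l$ is a partial order, and it is principally finite if $\leq$ is. The \emph{generalized right ample condition} is
\begin{equation}\tag{G}\label{G}
(ba)^{\ast}=a^{\ast}\implies(ba^{+})^{\ast}=a^{+}\qquad\text{for all }a,b\in S.
\end{equation}
By \cite[Proposition 3.3]{SteinIII} it is equivalent to the identity $(b(a(ba)^{\ast})^{+})^{\ast}=(a(ba)^{\ast})^{+}$. Under the congruence condition it is equivalent to the identity introduced in \cite{SteinI}.

Following \cite{SteinIII}, let $A$ be the free $\Bbbk$-module with basis $\{C(a)\mid a\in S\}$ and with the bilinear product
\begin{equation}\label{eq:product}
C(b)C(a)=\begin{cases}
C(ba) & \text{if }b^{\ast}=a^{+},\ (ba)^{\ast}=a^{\ast}\text{ and }(ba)^{+}=b^{+}\\
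0 & \text{otherwise.}
\end{cases}
\end{equation}
We think of $C(a)$ as a morphism from $a^{\ast}$ to $a^{+}$. Under the congruence condition, $b^{\ast}=a^{+}$ implies the other two equalities and $A$ is the category algebra $\Bbbk\mathcal{C}$ of \cite{SteinI}. Under \eqref{G}, it is the contracted category algebra $\Bbbk_0\mathcal{C}(S)$ of \cite{SteinIII}. In general we do not assume that $A$ is associative, and a homomorphism is a linear map that preserves products.

Let $A_{e,f}$ be the span of all $C(a)$ with $a^{+}=e$ and $a^{\ast}=f$. A \emph{matrix} is a family $X=(x_{e,f})_{e,f\in E}$ with $x_{e,f}\in A_{e,f}$. Since $A_{e,f}A_{f,g}\subseteq A_{e,g}$, matrices can be multiplied in the usual way whenever the sums involved are finite. We identify $A$ with the set of matrices that have finitely many non-zero entries. Then $C(e)X$ is row $e$ of $X$ and $XC(f)$ is column $f$. Let $\Ah$ be the algebra of matrices with finitely many non-zero entries in each column, and note that $\Ah A\subseteq A$. If $x\in A$ and $X$ is any matrix, then $xX$ has finitely many non-zero rows, so $xX\in\Ah$.

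\begin{defn}
For a matrix $X$, the \emph{sandwich algebra} $A^X$ is the module $A$ with the product $x\circ y=(xX)y$.
\end{defn}

If $A$ is associative, then so is $\Ah$, and
\begin{equation}\label{eq:rho}
(x\circ y)X=(xX)(yX)\qquad(x,y\in A).
\end{equation}
It follows that $A^X$ is associative as well.

\section{The sandwich matrix}\label{sec:matrix}

\subsection{The map $\varphi$}

The two lemmas of this subsection are essentially due to Stein \cite[Section 3]{SteinIII}. We include proofs because we need them without a finiteness assumption.

\begin{lem}\label{lem:assoc}
Assume \eqref{G}. If $b^{\ast}=a^{+}$ and $(ba)^{\ast}=a^{\ast}$, then $(ba)^{+}=b^{+}$. Moreover, $A$ is associative.
\end{lem}

\begin{proof}
Put $h=(ba)^{+}\leq b^{+}$. We have $(hba)^{\ast}=a^{\ast}$, so \eqref{G} gives $(hb)^{\ast}=(hba^{+})^{\ast}=a^{+}=b^{\ast}$. A second application gives $h=(hb^{+})^{\ast}=b^{+}$.

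Thus the last equality in \eqref{eq:product} can be ignored. If one of $(C(c)C(b))C(a)$ and $C(c)(C(b)C(a))$ is non-zero, then $c^{\ast}=b^{+}$, $b^{\ast}=a^{+}$ and $(cba)^{\ast}=a^{\ast}$. Conversely, assume these three equalities. Then $(cb)^{\ast}=(cba^{+})^{\ast}=b^{\ast}$ by \eqref{G}. Also $(ba)^{\ast}=a^{\ast}$, because $(cba)^{\ast}\leq(ba)^{\ast}\leq a^{\ast}$, and so $(ba)^{+}=b^{+}$. Hence both products equal $C(cba)$.
\end{proof}

The inequalities $(cba)^{\ast}\leq(ba)^{\ast}\leq a^{\ast}$ show that $A$ is always a left $\Bbbk S$-module under
\[
b\cdot C(a)=\begin{cases}
C(ba) & \text{if }(ba)^{\ast}=a^{\ast}\\
0 & \text{otherwise.}
\end{cases}
\]
Let $\varphi:\Bbbk S\to\Ah$ be the linear map such that column $f$ of $\varphi(a)$ is $a\cdot C(f)$. In other words,
\[
\varphi(a)=\sum_{c\tl a}C(c),
\]
where the sum may be infinite. The image of $\varphi$ lies in $A$ exactly when $\tl$ is principally finite, and then $\varphi$ is the map of \cite{SteinI,SteinIII}.

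\begin{lem}\label{lem:hom}
The following are equivalent.
\begin{enumerate}
\item Condition \eqref{G} holds.
\item $\varphi(b)C(a)=b\cdot C(a)$ for all $a,b\in S$.
\item $\varphi$ is a homomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The product $\varphi(b)C(a)$ equals $C(ba^{+})C(a)$ if $(ba^{+})^{\ast}=a^{+}$, and $0$ otherwise. It vanishes if $(ba)^{\ast}\neq a^{\ast}$. If $(ba)^{\ast}=a^{\ast}$, then it equals $C(ba)$ under \eqref{G} by Lemma \ref{lem:assoc}, and it can be non-zero only if $(ba^{+})^{\ast}=a^{+}$. So (1) and (2) are equivalent. If (2) holds, column $f$ of $\varphi(b)\varphi(a)$ is $b\cdot(a\cdot C(f))=ba\cdot C(f)$, which gives (3). Finally, (2) is column $a^{\ast}$ of the equality $\varphi(b)\varphi(a)=\varphi(ba)$.
\end{proof}

\subsection{The matrices $Q$ and $Q_e$}

\begin{defn}
The \emph{sandwich matrix} of $S$ is the matrix $Q=(q_{e,f})$ with
\[
q_{e,f}=\begin{cases}
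C(ef) & \text{if }(ef)^{+}=e\text{ and }(ef)^{\ast}=f\\
0 & \text{otherwise.}
\end{cases}
\]
\end{defn}

The relation $q_{e,f}\neq0$ also appears in the structure theory of semigroups with the congruence condition \cite{EFMS}. For these semigroups the product of $A^Q$ is simply
\begin{equation}\label{eq:trace}
C(b)\circ C(a)=\begin{cases}
C(ba) & \text{if }(b^{\ast}a^{+})^{+}=b^{\ast}\text{ and }(b^{\ast}a^{+})^{\ast}=a^{+}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For every $S$, the definitions give $q_{e,e}=C(e)$ and
\begin{equation}\label{eq:row}
C(e)Q=C(e)\varphi(e)\qquad(e\in E).
\end{equation}
If $\leq$ is principally finite on $E$, we put
\[
\eps_e=\sum_{g\leq e}C(g),\qquad A_e=\eps_eA\eps_e,\qquad X_e=\eps_eX\eps_e
\]
for $e\in E$ and any matrix $X$. The algebra $A_e$ has basis $\{C(a)\mid a\in eSe\}$ and unit $\eps_e$. When we call $X_e$ invertible, we mean invertible in $A_e$. Note that $Q_e$ is the sandwich matrix of the local monoid $eSe$. We also put
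\[
\psi(a)=\varphi(a)\eps_{a^{\ast}}=\sum_{c\leq_la}C(c)\in A.
\]
The third part of the next lemma is the key to both main theorems.

\begin{lem}\label{lem:key}
Assume that \eqref{G} holds and that $\leq$ is principally finite. For every $e\in E$:
\begin{enumerate}
\item $\eps_e\varphi(e)=\varphi(e)$ and $\varphi(e)\eps_e=\eps_e$.
\item $Q_eC(e)=C(e)$.
\item $\eps_eQ=Q_e\varphi(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $(ef)^{+}\leq e$ for all $f\in E$ and $e\cdot C(g)=C(g)$ for $g\leq e$. If $g<e$, then $(ge)^{\ast}=g\neq e$, so $q_{g,e}=0$. This proves (2). For (3), let $g\leq e$. Lemma \ref{lem:hom} gives $\varphi(g)=\varphi(g)\varphi(e)$, so by \eqref{eq:row}
\[
C(g)Q=C(g)\varphi(g)\varphi(e)=(C(g)Q)\varphi(e).
\]
Summing over $g\leq e$ and using (1), we obtain $\eps_eQ=(\eps_eQ)\eps_e\varphi(e)=Q_e\varphi(e)$.
\end{proof}

\section{The semigroup, sandwich and category algebras}\label{sec:algebras}

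\subsection{Isomorphism with the sandwich algebra}

We call a linear map $\theta:\Bbbk S\to A$ \emph{unitriangular} if for every $a\in S$ the element $\theta(a)-C(a)$ is a linear combination of elements $C(c)$ with $c^{\ast}<a^{\ast}$. The map $\psi$ is an example. We use the same term for maps $A\to\Bbbk S$, with the two bases interchanged.

\begin{lem}\label{lem:triangular}
If $\leq$ is principally finite, then a unitriangular map is bijective and its inverse is unitriangular.
\end{lem}

\begin{proof}
Identify $a$ with $C(a)$ and write the map as $\id-N$. Then $N^k(a)=0$ as soon as $k\geq|\{g\in E\mid g\leq a^{\ast}\}|$, so $\sum_{k\geq0}N^k$ is the required inverse.
\end{proof}

\begin{thm}\label{thm:sandwich}
Let $S$ be any reduced $E$-Fountain semigroup. The following are equivalent.
\begin{enumerate}
\item Condition \eqref{G} holds, $\leq$ is principally finite on $E$, and $Q_e$ is invertible for every $e\in E$.
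\item There is a unitriangular isomorphism of algebras $\theta:\Bbbk S\to A^Q$.
\item There is a unitriangular homomorphism $\Bbbk S\to A^X$ for some matrix $X$.
\end{enumerate}
In this case the isomorphism in (2) is unique. It is given by
\begin{equation}\label{eq:theta}
\theta(a)=\psi(a)\,Q_{a^{\ast}}^{-1}
\end{equation}
and it satisfies $\theta(a)Q=\varphi(a)$ for every $a\in S$.
\end{thm}

\begin{proof}
$(1\implies2)$ Define $\theta$ by \eqref{eq:theta}. Let $a\in S$ and put $e=a^{\ast}$. We have $\theta(a)\in A\eps_e$, and Lemma \ref{lem:key}(2) gives $\theta(a)C(e)=\psi(a)C(e)=C(a)$. So $\theta$ is unitriangular, and hence bijective. By Lemma \ref{lem:key}(3) and (1),
\[
\theta(a)Q=\psi(a)Q_e^{-1}(\eps_eQ)=\psi(a)\varphi(e)=\varphi(a)\eps_e\varphi(e)=\varphi(a)\varphi(e)=\varphi(a).
\]
Now let $b\in S$. Since $(ba)^{\ast}\leq e$, we have $\theta(ba)\in A\eps_e$. Therefore
\begin{align*}
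\theta(b)\circ\theta(a)&=\varphi(b)\theta(a)=\varphi(b)\varphi(a)\eps_eQ_e^{-1}=\varphi(ba)\eps_eQ_e^{-1}\\
&=(\theta(ba)Q)\eps_eQ_e^{-1}=\theta(ba)Q_eQ_e^{-1}=\theta(ba).
\end{align*}

$(2\implies3)$ Take $X=Q$.

$(3\implies1)$ Let $\theta:\Bbbk S\to A^X$ be a unitriangular homomorphism. Since $(ba)^{\ast}\leq a^{\ast}$, column $a^{\ast}$ of $\theta(ba)$ is $C(ba)$ if $(ba)^{\ast}=a^{\ast}$, and $0$ otherwise. Column $a^{\ast}$ of $\theta(a)$ is $C(a)$. So column $a^{\ast}$ of the equality $(\theta(b)X)\theta(a)=\theta(ba)$ reads
\begin{equation}\label{eq:column}
(\theta(b)X)C(a)=b\cdot C(a).
\end{equation}
Letting $a$ run over $E$, we find that
\begin{equation}\label{eq:thetaX}
\theta(b)X=\varphi(b)\qquad(b\in S).
\end{equation}
Now \eqref{eq:column} is condition (2) of Lemma \ref{lem:hom}. Hence \eqref{G} holds and $A$ is associative.

Fix $e\in E$. By \eqref{eq:thetaX}, the matrix $\varphi(e)$ has finitely many non-zero rows. Its $(g,g)$ entry is $C(g)$ for every $g\leq e$, so there are finitely many such $g$. Thus $\leq$ is principally finite.

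We claim that $t=\theta(e)$ is an inverse of $X_e$. We have $t\in A\eps_e$ by unitriangularity, and $t=t\circ t=\varphi(e)t\in\eps_eA$ by Lemma \ref{lem:key}(1). So $t\in A_e$ and $tX_e=\varphi(e)\eps_e=\eps_e$. By Lemma \ref{lem:triangular}, $\eps_e=\theta(u)$ for a linear combination $u$ of elements $c$ with $c^{\ast}\leq e$. Then $ue=u$, so $\eps_e=\eps_e\circ t=X_et$. This proves the claim.

Finally, put $U=\sum_{g\leq e}C(g)\theta(g)\in A_e$. By \eqref{eq:row} and \eqref{eq:thetaX} we have $\eps_eQ=UX$, so $Q_e=UX_e$. The element $U-\eps_e$ lies in $\sum_{h<g\leq e}A_{g,h}$ and is therefore nilpotent. Hence $U$ is invertible, and so is $Q_e$.

For uniqueness, take $X=Q$ in \eqref{eq:thetaX} with $b=a$, and multiply on the right by $\eps_{a^{\ast}}$. This gives $\theta(a)Q_{a^{\ast}}=\psi(a)$.
\end{proof}

\subsection{Isomorphism with the category algebra}

In this subsection $\tl$ is principally finite, which is exactly what is needed for $\varphi$ to be a map $\Bbbk S\to A$. Then $\leq$ is principally finite too, because $g\leq e$ implies $g\tl e$. By \eqref{eq:row} every row of $Q$ lies in $A$, so we have a linear map
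\[
\rho:A\to A,\qquad\rho(x)=xQ.
\]
We say that $Q$ is \emph{invertible} if $\rho$ is bijective. When $E$ is finite and $A$ is associative, this just means that $Q$ is a unit of $A$.

\begin{thm}\label{thm:category}
Let $S$ be a reduced $E$-Fountain semigroup such that $\tl$ is principally finite. Then $\varphi:\Bbbk S\to A$ is an isomorphism of $\Bbbk$-algebras if and only if \eqref{G} holds, $Q$ is invertible, and $Q_e$ is invertible for every $e\in E$.
\end{thm}

\begin{proof}
If the three conditions hold, then $\varphi$ is a homomorphism by Lemma \ref{lem:hom}, and $\varphi=\rho\theta$ is bijective by Theorem \ref{thm:sandwich}.

Conversely, assume that $\varphi$ is an isomorphism. Then \eqref{G} holds by Lemma \ref{lem:hom}, and $\sigma=\varphi^{-1}\rho:A^Q\to\Bbbk S$ is a homomorphism by \eqref{eq:rho}. We show that $\sigma$ is unitriangular. Let $a\in S$ and $e=a^{\ast}$. By \eqref{eq:row} we have $C(a)Q=C(a)\varphi(e)$, so
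\[
\sigma(C(a))=\varphi^{-1}(C(a))\,e=\sum_{c^{\ast}\leq e}k_c\,c
\]
for some $k_c\in\Bbbk$. Apply $\varphi$ and take column $e$. On the left we get $C(a)q_{e,e}=C(a)$. On the right, $c\cdot C(e)$ is $C(c)$ if $c^{\ast}=e$ and $0$ if $c^{\ast}<e$. Hence $C(a)=\sum_{c^{\ast}=e}k_cC(c)$, as required.

By Lemma \ref{lem:triangular}, $\sigma$ is bijective, so $\rho=\varphi\sigma$ is bijective. Moreover, $\sigma^{-1}$ is a unitriangular isomorphism $\Bbbk S\to A^Q$, so every $Q_e$ is invertible by Theorem \ref{thm:sandwich}.
\end{proof}

\begin{rem}\label{rem:stein}
Assume \eqref{G} and suppose, as in \cite[Theorem 4.4]{SteinI} and \cite[Theorem 3.12]{SteinIII}, that $\tl$ is contained in a principally finite partial order $\preceq$. For $f\neq a^{\ast}$, the product $C(a)q_{a^{\ast},f}$ is either $0$ or $C(af)$ with $(af)^{\ast}=f$. In the second case $af\prec a$. So every element of $A$ is annihilated by a power of $\rho-\id$, and for the same reason $Q_e-\eps_e$ is nilpotent. Thus $Q$ and all the $Q_e$ are invertible, and we recover Stein's theorems.
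\end{rem}

\section{Finite semigroups}\label{sec:finite}

Under a mild finiteness assumption, the condition on the local matrices can be dropped.

\begin{thm}\label{thm:finite}
Let $S$ be a finite reduced $E$-Fountain semigroup. Then $\varphi$ is an isomorphism of $\Bbbk$-algebras if and only if \eqref{G} holds and $Q$ is invertible. The same is true for infinite $S$ if $\tl$ is principally finite and each set $\{g\in E\mid g\leq e\}$ generates a finite subsemigroup.
\end{thm}

\begin{proof}
Assume that \eqref{G} holds and that $\rho$ is bijective. By Theorem \ref{thm:category}, it suffices to show that $Q_e$ is invertible. The map $\rho^{-1}$ is a homomorphism of left $A$-modules, so Lemma \ref{lem:key}(3) gives
\[
\eps_e=\rho^{-1}(\eps_eQ)=Q_e\,\rho^{-1}(\varphi(e)).
\]
Hence $y=\eps_e\rho^{-1}(\varphi(e))\eps_e$ is a right inverse of $Q_e$ in $A_e$. By assumption, $Q_e$ lies in a unital subalgebra of $A_e$ which is finitely generated as a $\Bbbk$-module. So it satisfies a monic equation $Q_e^n+k_1Q_e^{n-1}+\dots+k_n\eps_e=0$. Multiplying on the right by $y^n$ gives $\eps_e+k_1y+\dots+k_ny^n=0$. Thus $y$ is invertible, and so is $Q_e$.
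\end{proof}

For the rest of this section $S$ is finite and satisfies \eqref{G}. With respect to the bases indexed by $S$, the maps $\varphi$ and $\rho$ have integer matrices that do not depend on $\Bbbk$. Recall that an integer is a unit of $\Bbbk$ if and only if it is non-zero in every residue field of $\Bbbk$.

For an $\Rc$-class $R$ of $S$, let $V_R$ be the span of the elements $C(c)$ with $c$ in or $\leq_{\Rc}$-below $R$, modulo the span of those with $c$ strictly below $R$. Both spans are right ideals of $A$, so $V_R$ is a right $A$-module with basis $R$. Let $\rho_R$ be the action of $Q$ on $V_R$. Explicitly, $\rho_R$ sends $a\in R$ to the sum of the elements $af$, over all $f\in E$ with $q_{a^{\ast},f}\neq0$, $(af)^{\ast}=f$ and $af\in R$.

\begin{prop}\label{prop:det}
We have $\det\varphi=\det\rho=\prod_R\det\rho_R$, where $R$ runs over all $\Rc$-classes. Moreover, $\varphi$ is an isomorphism if and only if $\det\rho_R$ is a unit of $\Bbbk$ for every regular $\Rc$-class $R$.
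\end{prop}

\begin{proof}
For the first equality take $\Bbbk=\mathbb{Q}$. By Theorem \ref{thm:finite}, if one of the determinants vanishes then so does the other. Otherwise $\varphi=\rho\theta$ with $\theta$ unitriangular, so $\det\theta=1$. The second equality holds because the right module $A$ has a filtration with factors $V_R$.

It remains to prove that $Q$ is invertible if $\rho_R$ is invertible for all regular $R$. We may assume that $\Bbbk$ is a field, and it is enough to show that $Q$ acts surjectively on every simple right $A$-module $N$. Choose $a\in S$ which is $\leq_{\Jc}$-minimal subject to $NC(a)\neq0$. The span $I$ of $\{C(c)\mid c\leq_{\Jc}a\}$ is an ideal with $NI=N$, so $NI^2\neq0$. By minimality, the $\Jc$-class of $a$ contains elements $b$, $c$ and $bc$, so it is regular. Let $R$ be the $\Rc$-class of $a$ and choose $n\in N$ with $nC(a)\neq0$. In a finite semigroup $c<_{\Rc}a$ implies $c<_{\Jc}a$, so $x\mapsto nx$ induces a non-zero homomorphism $V_R\to N$. It is onto, and hence $NQ=N$.
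\end{proof}

For finite monoids the criterion has two forms which do not refer to a change of basis. Let $\Lt(e)=\{a\in S\mid a^{\ast}=e\}$ and let $\Bbbk\Lt(e)$ be the $\Bbbk S$-submodule $AC(e)$ of $A$. The projectivity of these modules was studied in \cite{SteinII}.

\begin{thm}\label{thm:monoid}
For a finite reduced $E$-Fountain monoid which satisfies \eqref{G}, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is an isomorphism.
\item There exists an isomorphism of algebras $\Bbbk S\simeq A^Q$.
\item $\Bbbk\Lt(e)$ is a projective $\Bbbk S$-module for every $e\in E$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{thm:category} and \ref{thm:sandwich} show that (1) implies (2). If (2) holds, then $A^Q$ has a unit $u$, so $uQ=u\circ1_A=1_A$ and $Qu=1_A\circ u=1_A$. Hence (1) holds by Theorem \ref{thm:finite}.

By Lemma \ref{lem:hom}, $\Bbbk S$ acts on $AC(e)$ by left multiplication through $\varphi$. So (1) implies (3). Assume (3). Projectivity is preserved by passing to a residue field, so we may assume that $\Bbbk$ is a field. A linear extension of $\leq$ gives a filtration of the left module $\Bbbk S$ with factors $\Bbbk\Lt(e)$. It splits, so $\Bbbk S\simeq\bigoplus_e\Bbbk\Lt(e)=A$ as $\Bbbk S$-modules. Therefore $A$ is faithful, $\varphi$ is injective, and (1) follows by comparing dimensions.
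\end{proof}

\begin{cor}
Let $S$ be as in Theorem \ref{thm:monoid} and let $\Bbbk$ be a field. Then $\Bbbk S$ is self-injective if and only if $Q$ is invertible and $A$ is self-injective.
\end{cor}

\begin{proof}
The ``if'' part follows from Theorem \ref{thm:finite}. Let $\Bbbk S$ be self-injective. We show by induction on $e$ that $\Bbbk\Lt(e)$ is projective. The span $J$ of $\{a\mid a^{\ast}<e\}$ has a filtration with factors $\Bbbk\Lt(g)$ for $g<e$. So $J$ is projective, hence injective, and $\Bbbk\Lt(e)\simeq\Bbbk Se/J$ is a direct summand of $\Bbbk Se$. Now apply Theorems \ref{thm:monoid} and \ref{thm:finite}.
\end{proof}

\section{$P$-Ehresmann semigroups}\label{sec:wang}

Theorem \ref{thm:sandwich} has a purely combinatorial special case, in which Stein's hypothesis is imposed only on the local monoids.

\begin{cor}\label{cor:local}
Assume that for every $e\in E$ the restriction of $\tl$ to $eSe$ is contained in a principally finite partial order on $eSe$. Then there is a unitriangular isomorphism $\Bbbk S\to A^Q$ if and only if \eqref{G} holds.
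\end{cor}

\begin{proof}
The hypothesis implies that $\leq$ is principally finite. If \eqref{G} holds, then Remark \ref{rem:stein}, applied to $eSe$, shows that $Q_e$ is invertible. The result follows from Theorem \ref{thm:sandwich}.
\end{proof}

Under Stein's hypothesis, composing this isomorphism with $\rho$ gives his isomorphism $\varphi$. We now show that the corollary contains Wang's theorem too, so it solves the problem of \cite[Section 5]{SteinI}.

We call $S$ \emph{locally Ehresmann} if any two projections with a common upper bound in $E$ commute. In this case, if $c,a\in eSe$ and $c=ac^{\ast}$, then $ca^{\ast}=aa^{\ast}c^{\ast}=c$. So $\tl$ and $\leq_l$ agree on $eSe$, and Corollary \ref{cor:local} applies whenever $\leq$ is principally finite.

\begin{cor}\label{cor:commuting}
If $S$ is locally Ehresmann and $\leq$ is principally finite, then $\psi:\Bbbk S\to A^Q$ is an isomorphism of algebras if and only if \eqref{G} holds.
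\end{cor}

\begin{proof}
Let $g,h\leq e$ with $q_{g,h}\neq0$. The element $gh=hg$ has $h$ as a left identity and $g$ as a right identity. Hence $g=(gh)^{+}\leq h$ and $h=(gh)^{\ast}\leq g$. So $Q_e=\eps_e$, and \eqref{eq:theta} becomes $\theta=\psi$. Since $\psi$ is always unitriangular, both directions follow from Theorem \ref{thm:sandwich}.
\end{proof}

A \emph{$P$-Ehresmann} semigroup \cite{Jones} is a reduced $E$-Fountain semigroup with the congruence condition such that $(ef)^{+}=efe$ and $(ef)^{\ast}=fef$ for all $e,f\in E$. It is \emph{right $P$-restriction} if $a(ba)^{\ast}=a^{+}b^{\ast}a$ for all $a,b\in S$.

\begin{prop}\label{prop:P}
A locally Ehresmann $P$-Ehresmann semigroup is right $P$-restriction if and only if it satisfies \eqref{G}.
\end{prop}

\begin{proof}
Let $a,b\in S$ and put $k=(ba^{+})^{\ast}=(b^{\ast}a^{+})^{\ast}=a^{+}b^{\ast}a^{+}$, so $k\leq a^{+}$. The right $P$-restriction identity reads $a(ba)^{\ast}=ka$. If it holds and $(ba)^{\ast}=a^{\ast}$, then $ka=a$. Hence $k=a^{+}$, which is \eqref{G}.

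Conversely, assume \eqref{G}. Put $g=(ba)^{\ast}$, $x=ag$ and $h=x^{+}\leq a^{+}$. Since $bx=ba$, we have $g=(bx)^{\ast}\leq x^{\ast}\leq g$. So \eqref{G} gives $h=(bh)^{\ast}=hb^{\ast}h=hkh$. The projections $h,k\leq a^{+}$ commute, so $kh=h$ and $kx=x$. On the other hand, $g=(b^{\ast}a)^{\ast}$ is a right identity of $ka=a^{+}b^{\ast}a$. Therefore $ka=kag=kx=x=a(ba)^{\ast}$.
\end{proof}

By \eqref{eq:trace}, for a $P$-Ehresmann semigroup $A^Q$ is the algebra of the partial semigroup in which $ba$ is defined when $b^{\ast}a^{+}b^{\ast}=b^{\ast}$ and $a^{+}b^{\ast}a^{+}=a^{+}$. So Corollary \ref{cor:commuting} and Proposition \ref{prop:P} give \cite[Theorem 4.4]{Wang}, including the necessity of the right $P$-restriction identity.

\begin{example}
Let $S$ be the direct product of the Catalan monoid $\mathrm{C}_n$, $n\geq3$, and a $2\times2$ rectangular band with its diagonal elements as projections. Both factors satisfy \eqref{G} by \cite{SteinI}, so $S$ does too. The local monoids of $S$ are finite and $\Rc$-trivial, so Corollary \ref{cor:local} gives $\Bbbk S\simeq A^Q$. Stein's theorem does not apply because $\tl$ is not antisymmetric, and Wang's does not apply because $S$ is not locally Ehresmann.
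\end{example}

\section{Rees matrix semigroups}\label{sec:examples}

Let $T$ be a monoid and let $I\subseteq\Lambda$ be finite sets. Let $M=(m_{\lambda i})$ be a $\Lambda\times I$ matrix over $T\cup\{0\}$ with $m_{ii}=1$ for all $i\in I$. The Rees matrix semigroup $\mathcal{M}$ consists of a zero $z$ and the triples $(i,t,\lambda)\in I\times T\times\Lambda$. The product $(i,t,\lambda)(k,s,\mu)$ is $(i,tm_{\lambda k}s,\mu)$ if $m_{\lambda k}\neq0$, and $z$ otherwise. Put $e_i=(i,1,i)$.

In each example below, $\mathcal{M}$ is an ideal of $S$, and $E$ consists of $z$, the $e_i$ and the elements of $S\setminus\mathcal{M}$. A triple $a=(k,s,\mu)$ has $a^{+}=e_k$. Its projection $a^{\ast}$ depends only on $\mu$, is different from $z$, and equals $e_\mu$ if $\mu\in I$. For every $b\in S$, either $be_k=ba=z$, or $be_k=(i,r,k)$ and $ba=(i,rs,\mu)$ for some $i$ and $r$. This proves \eqref{G} and the identity $(ba)^{+}=(ba^{+})^{+}$, both of which are trivial for $a\in E$. Dually, $(ab)^{\ast}=(a^{\ast}b)^{\ast}$ if $\mu\in I$. So for the congruence condition it only remains to check the last identity when $\mu\notin I$.

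The first example shows that every square matrix of this kind occurs as a sandwich matrix. When $T$ is a group, it is the situation studied by Munn \cite{Munn}.

\begin{example}
Let $\Lambda=I$ and $S=\mathcal{M}$. Then $A\simeq\Bbbk\times M_I(\Bbbk T)$, and $Q$ corresponds to $(1,M)$. Every $Q_e$ equals $\eps_e$, so $\varphi$ is an isomorphism if and only if $M$ is invertible over $\Bbbk T$. Consider the matrices
\[
\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}
\]
of determinants $-1$ and $2$. For the first, $\varphi$ is an isomorphism over every $\Bbbk$, although $e_1\tl e_1e_2\tl e_1$ and $e_1e_2\neq e_1$. For the second, $\varphi$ is an isomorphism exactly when $2$ is a unit of $\Bbbk$.
\end{example}

The next example shows that Theorem \ref{thm:finite} fails without a finiteness assumption, even if $E$ is finite and the congruence condition holds.

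\begin{example}
Let $T=\langle u,v\mid uv=1\rangle$ be the bicyclic monoid, $I=\{1,\dots,6\}$, $\Lambda=I\cup\{7\}$ and
\[
M=\begin{pmatrix}
1&1&0&0&0&0\\
1&1&1&0&0&0\\
u&0&1&0&0&0\\
0&0&0&1&1&0\\
0&0&0&1&1&1\\
1&vu&1&v&0&1\\
1&vu&1&0&0&0
\end{pmatrix}.
\]
Let $S=\mathcal{M}\cup\{f\}$, where $f^2=f$, $fz=zf=z$ and
\[
f(i,t,\lambda)=\begin{cases}(i,t,\lambda)&i\leq3\\ z&i\geq4,\end{cases}
\qquad
(i,t,\lambda)f=\begin{cases}(i,t,\lambda)&\lambda\in\{1,2,3,7\}\\ (i,t,7)&\lambda=6\\ z&\lambda\in\{4,5\}.\end{cases}
\]
Rows $1,2,3,7$ of $M$ vanish in the last three columns. In the first three columns, rows $4,5$ vanish and row $6$ agrees with row $7$. Hence $(af)b=a(fb)$ for all triples $a,b$, and the other cases of associativity are immediate. We have $fe_i=e_i\iff i\leq3\iff e_if=e_i$. So $S$ is reduced $E$-Fountain, with $(i,t,7)^{\ast}=f$. If $a=(i,t,7)$ and $b=(k,s,\mu)$, then $ab$ and $fb$ are triples ending in $\mu$ for $k\leq3$, and both are $z$ for $k\geq4$. The cases $b\in\{f,z\}$ are clear, so the congruence condition holds.

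Let $M'$ consist of the first six rows of $M$. The matrix $Q$ is block triangular with diagonal blocks $C(z)$, $M'$ and $C(f)$. Elementary row and column operations over $\Bbbk T$ reduce $M'$ to the direct sum of a $4\times4$ identity matrix and
\[
\begin{pmatrix}u&0\\1-vu&v\end{pmatrix},\qquad\text{which has the inverse}\qquad\begin{pmatrix}v&1-vu\\0&u\end{pmatrix}.
\]
So $Q$ is invertible. However, $Q_f$ is block diagonal, and one of its blocks is the upper left $3\times3$ corner of $M$. This block annihilates the non-zero column $(1-vu,\,vu-1,\,0)^{\mathrm{T}}$. Hence $Q_f$ is not invertible, and $\varphi$ is not an isomorphism by Theorem \ref{thm:category}.
\end{example}

The last example shows that $A^Q$ cannot be replaced by $A$ in Theorem \ref{thm:monoid}(2).

\begin{example}
Let $T$ be trivial, $I=\{1,2,3\}$ and $\Lambda=\{1,2,3,4\}$. Let $M$ consist of the first three columns of
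\[
W=\begin{pmatrix}1&0&1&0\\0&1&1&0\\1&0&1&1\\1&1&1&0\end{pmatrix}.
\]
Let $S$ be the monoid of order $14$ obtained by adjoining an identity $1_S$ to $\mathcal{M}$. It is reduced $E$-Fountain with $(i,1,4)^{\ast}=1_S$. The congruence condition holds because the last row of $M$ has no zero entry. The matrix $Q$ is block diagonal, and one of its blocks is the upper $3\times3$ part of $M$, which has two equal rows. So $\varphi$ is not an isomorphism for any $\Bbbk$.

Let $D$ be the algebra of $4\times4$ matrices over $\Bbbk$ whose last row is zero off the diagonal, and let $E_{i\lambda}$ denote the matrix units. Sending $C(i,1,\lambda)$ to $E_{i\lambda}$ and $C(1_S)$ to $E_{44}$ shows that $A\simeq\Bbbk\times D$. On the other hand, $\Bbbk S\simeq\Bbbk\times(\Bbbk S/\Bbbk z)$. Define $\Bbbk S/\Bbbk z\to D$ by sending $1_S$ to the identity matrix and $(i,1,\lambda)$ to $E_{i\lambda}W$. This is a homomorphism because $E_{i\lambda}WE_{k\mu}W=m_{\lambda k}E_{i\mu}W$, and it is bijective because $\det W=\pm1$. Therefore $\Bbbk S\simeq A$ for every $\Bbbk$.
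\end{example}

\end{document}
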